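# Green's formula and the Taylor series of the τ-function of analytic curves

Claude

*Autonomous unpublished manuscript*

**1.** Let $\gamma$ be an analytic Jordan curve surrounding the origin, with inside $D_+$ and outside $D_-\ni\infty$. Let $w(z)=z/r+O(1)$, $r>0$, map $D_-$ conformally onto $|w|>1$. For $k\geqslant1$ put
$$t_0=\frac1\pi\int_{D_+}d^2z,\qquad t_k=\frac1{2\pi\mathrm i k}\oint_\gamma z^{-k}\bar z\,dz,\qquad v_0=\frac2\pi\int_{D_+}\log|z|\,d^2z,\qquad v_k=\frac1\pi\int_{D_+}z^k\,d^2z,$$
$$v=-\frac1{\pi^2}\int_{D_+}\int_{D_+}\log\Bigl|\frac1z-\frac1\zeta\Bigr|\,d^2z\,d^2\zeta .$$
Regard $v$ as a function of $t_0,t_1,\bar t_1,\dots$ and write $\partial_k=\partial/\partial t_k$, $\bar\partial_k=\partial/\partial\bar t_k$. By [4, 5],
$$\log w=\log z-\partial_0\Bigl(\frac12\partial_0+\sum_{k\geqslant1}\frac{z^{-k}}k\partial_k\Bigr)v,$$
so the Taylor series of $v$ makes the Riemann theorem effective. Natanzon found this series in [1]. His proof, repeated in [2] and extended in [3], starts from the three dispersionless Hirota equations of the 2D Toda hierarchy and passes through eight lemmas.

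We prove his theorem (Theorem 1), with the same coefficients, from the definition of $v$. The point is that Green's formula gives a first order equation for $v$, which becomes an explicit formula when half of the variables vanish. This yields all the Cauchy data at once and removes two of the three Hirota equations. The remaining one is used by expanding a single logarithm. We share with [1] the use of Leibniz's rule, since the recursion in the statement is that rule written out.

Section 2 only reproves facts that [1] quotes from [5]. For a reader who grants them, the whole proof is Section 3. Section 4 is a supplement: it obtains the same coefficients from the first order equation alone, as sums of nonnegative terms.

The ingredients have earlier sources. Lemma 1 is due to [4, 5], and we prove it by the harmonic extension idea of [6]. Its part (b) is the first Hirota equation, written through Grunsky coefficients as in [8]. Coordinates on polynomial curves are studied in [7]. Equation (4) is known in $c=1$ string theory as the genus zero $W_{1+\infty}$ constraint [9, 10], and its restriction to half of the variables is used in [10, §3]. What this note adds is the resulting short route to the theorem of [1].

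**2.** A Taylor coefficient involves finitely many variables. We therefore fix a large $M$ and consider curves with $t_k=0$ for $k>M$.

The Cauchy integral of $\bar z$ over $\gamma$ equals $\sum kt_kz^{k-1}$ near $0$, and it jumps by $\bar z$ across $\gamma$. So our condition says that $\bar z|_\gamma$ extends to a holomorphic function $y(z)=O(z^{M-1})$ on $D_-\setminus\{\infty\}$, the Schwarz function. Near infinity
$$y(z)=\sum_{k=1}^M kt_kz^{k-1}+\frac{t_0}z+\sum_{s\geqslant1}v_sz^{-s-1}.\tag1$$
If $z=rw+\sum_{j\geqslant0}u_jw^{-j}$, then $\bar z=r/w+\sum\bar u_jw^j$ on $\gamma$. Hence these are exactly the curves with $u_j=0$ for $j\geqslant M$. We have $t_0=r^2+O(|u|^2)$ and $kt_k=r^{1-k}\bar u_{k-1}+O(|u|^2)$. So $t_0,\dots,t_M$ are real-analytic coordinates near the circles $u=0$. All $v_s$, being contour integrals, are real-analytic in them.

**Lemma 1.** *Let $1\leqslant j\leqslant M$ and $s\geqslant1$. Put $p(z)=rw(z)$ and $a_s=\partial_0v_s/s$.*

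*(a) $\partial_0v=v_0$, $\ \partial_jv=v_j$, $\ \bar\partial_jv=\bar v_j$. In particular, $v$ is real-analytic.*

*(b) $p(z)=z\exp\bigl(-\sum_s a_sz^{-s}\bigr)$, and $\dfrac{\partial_jv_s}{sj}$ is the coefficient of $\xi^{-s}z^{-j}$ in $G(z,\xi)=\log\dfrac{p(z)-p(\xi)}{z-\xi}$.*

Proof: Let $\delta$ be a variation of the curve in our family, with normal displacement $\delta n$. The measure $d\mu=\frac1\pi\delta n\,|dz|$ is real, and $\delta\bigl(\frac1\pi\int_{D_+}\varphi\,d^2z\bigr)=\oint\varphi\,d\mu$. Varying the relation $\bar z=y(z)$ gives
$$\delta y\,dz=\overline{\delta z}\,dz-\delta z\,d\bar z=2\pi\mathrm i\,d\mu .$$
Let $g=\sum_{k\geqslant0}c_kz^{-k}$ be holomorphic in $D_-$ and continuous up to $\gamma$. Moving the contour to infinity and using (1), we get
$$\oint g\,d\mu=c_0\,\delta t_0+\sum_{k=1}^Mkc_k\,\delta t_k,\tag2$$
and $\oint\bar g\,d\mu$ is the conjugate number.

(a) By symmetry of the kernel, $\delta v=\oint(v_0+g+\bar g)\,d\mu$, where
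$$g(z)=-\frac1\pi\int_{D_+}\log(1-\zeta/z)\,d^2\zeta=\sum_{k\geqslant1} \frac{v_k}kz^{-k}.$$
Now apply (2).

(b) Since $p=z+O(1)$ is univalent, $G$ is holomorphic on $D_-\times D_-$ and vanishes when either argument is $\infty$. For $z\in\gamma$ and large $\xi$,
$$-\log\Bigl(1-\frac z\xi\Bigr)=-\log\frac{p(\xi)}\xi+G(z,\xi)-\log\Bigl(1-\frac{w(z)}{w(\xi)}\Bigr).\tag3$$
Integrate (3) against $d\mu(z)$. The left side gives $\sum_s\xi^{-s}\delta v_s/s$. On $\gamma$ we have $w=1/\bar w$, so the last term is the conjugate of a function holomorphic in $D_-$ and zero at $\infty$. By (2) it contributes only multiples of the $\delta\bar t_k$. Comparing the coefficients of $\delta t_0$ and of $\delta t_j$ gives the two claims. $\square$

**3.** We write $[z^{-1}]$ for the coefficient of $z^{-1}$ at infinity, and $|_{t_0}$ for the restriction to $t_k=\bar t_k=0$, $k\geqslant1$. We set $1/m!=0$ for $m<0$. For sequences of positive integers $I=(i_1,\dots,i_k)$ and $J=(j_1,\dots,j_{\bar k})$, put $|I|=i_1+\dots+i_k$, $\partial_I=\partial_{i_1}\cdots\partial_{i_k}$ and $\bar\partial_J=\bar\partial_{j_1}\cdots\bar\partial_{j_{\bar k}}$. We always take $M\geqslant|I|,|J|$.

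**Lemma 2.** *For $s\geqslant1$,*
$$\bar v_s=\frac1{s+1}[z^{-1}]\,y(z)^{s+1}.\tag4$$
*For $\ell,n\geqslant0$,*
$$\partial_0^\ell\bar\partial_{j_1}\cdots\bar\partial_{j_n}v_s\big|_{t_0}=\begin{cases}j_1\cdots j_n\,\dfrac{s!}{(s+1-n-\ell)!}\,t_0^{\,s+1-n-\ell},& j_1+\dots+j_n=s,\\[2mm] 0&\text{otherwise.}\end{cases}\tag5$$

Proof: Green's formula gives
$$\frac1\pi\int_{D_+}\bar z^s\,d^2z=\frac1{2\pi\mathrm i}\oint_\gamma\frac{\bar z^{s+1}}{s+1}\,dz .$$
Replacing $\bar z$ by $y(z)$ on the right gives (4).

A rotation through $\theta$ multiplies both $t_k$ and $\bar v_k$ by $e^{-\mathrm ik\theta}$. Hence every monomial in the Taylor series of $\bar v_k$ contains one of $t_1,\dots,t_M$. Conjugate (4) and set $t_1=\dots=t_M=0$ in the Taylor series, keeping the $\bar t_j$. All $\bar v_k$ disappear, leaving
$$v_s=\frac1{s+1}[z^{-1}]\Bigl(\frac{t_0}z+\sum_jj\,\bar t_jz^{j-1}\Bigr)^{s+1}.$$
The bracket is linear in $t_0$ and the $\bar t_j$. So the derivative in (5) equals the expression in its first line multiplied by $[z^{-1}]\,z^{j_1+\dots+j_n-s-1}$. $\square$

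We now recall the coefficients of [1]. Let $P_{ij}(d_1,\dots,d_q)$ be the number of solutions of $\kappa_1+\dots+\kappa_q=i$ with $1\leqslant\kappa_c\leqslant d_c$. For positive integers with $s_1+\dots+s_m=i+j$, put
$$T_{ij}(s_1,\dots,s_m)=(-1)^{m+1}\sum\frac{P_{ij}(d_1-1,\dots,d_q-1)}{q\;n_1!\cdots n_q!}.$$
The sum is over all ways to cut $(s_1,\dots,s_m)$ into $q\geqslant1$ consecutive nonempty blocks, the $c$-th block having length $n_c$ and sum $d_c$.

Next define $T_I$ on matrices $\binom{s_1\dots s_m}{\ell_1\dots\ell_m}$ with $s_c\geqslant1$, $\ell_c\geqslant0$. For $k=1$ it is $1$ on $\binom{i_1}{0}$ and $0$ on all other matrices. For $k\geqslant2$ it vanishes unless all $\ell_c\geqslant1$, and then
$$T_{i_1\dots i_k}\binom{s_1\dots s_m}{\ell_1\dots\ell_m}=\sum_{1\leqslant\alpha\leqslant\beta\leqslant m}T_{i_1\dots i_{k-1}}\binom{s_1\dots s_{\alpha-1}\ \ s\ \ s_{\beta+1}\dots s_m}{\ell_1\dots\ell_{\alpha-1}\ \ \ell\ \ \ell_{\beta+1}\dots\ell_m}\frac{\ell!\;T_{s\,i_k}(s_\alpha,\dots,s_\beta)}{(\ell_\alpha-1)!\cdots(\ell_\beta-1)!}.\tag6$$
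Here $s=s_\alpha+\dots+s_\beta-i_k$ and $\ell=(\ell_\alpha-1)+\dots+(\ell_\beta-1)$, and terms with $s\leqslant0$ are omitted.

This is the recursion of [1], started one step earlier. For $k=2$ it gives $T_{i_1i_2}(s_1,\dots,s_m)$ if all $\ell_c=1$ and zero otherwise. For $k\geqslant3$ the terms with $\ell=0$ vanish. By induction, $T_I$ is zero unless
$$s_1+\dots+s_m=|I|,\qquad\ell_1+\dots+\ell_m=m+k-2.\tag7$$

**Lemma 3.** *For $k\geqslant1$, with the sum taken over all matrices satisfying (7),*
$$\partial_Iv=i_1\cdots i_k\sum T_I\binom{s_1\dots s_m}{\ell_1\dots\ell_m}\prod_{c=1}^m\frac{\partial_0^{\ell_c}v_{s_c}}{s_c}.$$

Proof: By Lemma 1(b),
$$p(z)=z+\sum_{d\geqslant1}b_dz^{1-d},\qquad b_d=\sum_{n\geqslant1}\frac{(-1)^n}{n!}\sum_{s_1+\dots+s_n=d}a_{s_1}\cdots a_{s_n}.$$
Dividing $p(z)-p(\xi)$ by $z-\xi$ term by term gives
$$G=\log\Bigl(1-\sum_{\kappa,\lambda\geqslant1}b_{\kappa+\lambda}\,\xi^{-\kappa}z^{-\lambda}\Bigr).$$
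The coefficient of $\xi^{-s}z^{-j}$ is therefore
$$\frac{\partial_jv_s}{sj}=-\sum_{q\geqslant1}\frac1q\sum_{d_1+\dots+d_q=s+j}P_{sj}(d_1-1,\dots,d_q-1)\,b_{d_1}\cdots b_{d_q}=\sum T_{sj}(s_1,\dots,s_m)\,a_{s_1}\cdots a_{s_m}.$$
Applying $\partial_0^\ell$, we get
$$\frac{\partial_j}j\,\frac{\partial_0^\ell v_s}s=\sum_{\substack{s_1+\dots+s_m=s+j\\(\ell_1-1)+\dots+(\ell_m-1)=\ell}}\frac{\ell!\;T_{sj}(s_1,\dots,s_m)}{(\ell_1-1)!\cdots(\ell_m-1)!}\prod_{c=1}^m\frac{\partial_0^{\ell_c}v_{s_c}}{s_c}.\tag8$$

For $k=1$ the lemma is Lemma 1(a). To pass from $k-1$ to $k$, apply $\partial_{i_k}$ to each factor of a product in turn, and replace that factor, in its place, by (8). The new factors occupy some positions $\alpha,\dots,\beta$, and collecting equal ordered products gives (6). $\square$

Finally, put
$$S_J\binom{s_1\dots s_m}{\ell_1\dots\ell_m}=\sum\prod_{c=1}^m\frac{(s_c-1)!}{(s_c+1-n_c-\ell_c)!}.$$
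The sum is over all distributions of the $\bar k$ entries of $J$ among $m$ numbered groups such that the $c$-th group has sum $s_c$. Equal entries are treated as distinct, and $n_c$ is the size of the $c$-th group. Let $\sigma(I)$ be the product of the factorials of the multiplicities of the entries of $I$.

**Theorem 1** (Natanzon). *The Taylor series of $v$ is*
$$v=\frac12t_0^2\log t_0-\frac34t_0^2+\sum_{I,J}\frac{N(I|J)}{\sigma(I)\sigma(J)}\;t_0^{\,|I|-k-\bar k+2}\;t_{i_1}\cdots t_{i_k}\,\bar t_{j_1}\cdots\bar t_{j_{\bar k}},$$
*where $I,J$ run over nonempty nondecreasing sequences. Here $N(I|J)=0$ if $|I|\ne|J|$, and otherwise*
$$N(I|J)=i_1\cdots i_k\,j_1\cdots j_{\bar k}\sum T_I\binom{s_1\dots s_m}{\ell_1\dots\ell_m}\,S_J\binom{s_1\dots s_m}{\ell_1\dots\ell_m},$$
*the sum being over all matrices satisfying (7). For each $M$ the series converges to $v$ near the circles.*

Proof: Apply $\bar\partial_J$ to Lemma 3, distribute the derivatives among the $m$ factors, and evaluate each factor by (5). A distribution contributes only if its $c$-th group has sum $s_c$ for every $c$, which forces $|J|=|I|$. These contributions add up to $j_1\cdots j_{\bar k}\,S_J$ times $t_0$ to the power
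$$\sum_c(s_c+1-n_c-\ell_c)=|I|-k-\bar k+2,$$
by (7). This gives $\partial_I\bar\partial_Jv|_{t_0}$ for every nonempty $I$. It vanishes when $J$ is empty. Since $v$ is real, the same holds with $I$ and $J$ interchanged.

On circles, $\partial_0v=v_0=t_0\log t_0-t_0$, and $v\to0$ as $t_0\to0$. This gives the first two terms. Convergence holds because $v$ is real-analytic. $\square$

**Remark.** We have corrected evident misprints of [1]. The second term is $-\frac34t_0^2$, as in [2]. The sizes $n_c$ add up to $\bar k$, and the product of barred indices starts from the first one. Our $t_k$ is the contour integral used in [1, Lemma 5], which equals $-\frac1{\pi k}\int_{D_-}z^{-k}d^2z$.

As a check, take $I=J=(2,2)$. The matrices $\binom41$ and $\binom{2\ 2}{1\ 1}$ give $TS=1\cdot3$ and $TS=(-1)\cdot2$, so $N=16$. This agrees with the term $-\frac12t_0^2\log(1-4|t_2|^2)$ in the formula for the ellipse [5].

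**4.** The numbers $N(I|J)$ can also be found without $P$, $T$ and $S$. Let $|I|=|J|$. Take $k+\bar k$ distinct vertices marked $i_1,\dots,i_k,j_1,\dots,j_{\bar k}$, in this order, with charges $-i_1,\dots,-i_k,j_1,\dots,j_{\bar k}$. Call a tree on these vertices *admissible* if the first $k$ vertices are leaves. Deleting an edge $e$ splits the tree in two. Let $Q(e)$ be the total charge of the part containing the later end of $e$.

**Theorem 2.** *With the sum taken over admissible trees,*
$$N(I|J)=\sum\ \prod_e\max(Q(e),0)\ \prod_{b=1}^{\bar k}\frac{j_b!}{(j_b+1-\deg j_b)!}.$$

Proof: We use $N(I|J)=\partial_I\bar\partial_Jv$, evaluated at the unit circle, where $y=1/z$. Let $B$ be a nonempty set of vertices other than $j_1$, with entries $I_B,J_B$ and total charge $Q_B$. By (1), Lemma 1(a) and rotation symmetry, $\partial_{I_B}\bar\partial_{J_B}y=c(B)\,z^{-Q_B-1}$ at the unit circle, where

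- $c(B)=i_a$ if $B=\{i_a\}$;
- $c(B)=N(Q_B,I_B\,|\,J_B)$ if $Q_B>0$;
- $c(B)=0$ in the remaining cases.

Take (4) with $s=j_1$, whose left side is $\bar\partial_{j_1}v$, and apply all the other derivatives. We get
$$N(I|J)=\sum\frac{j_1!}{(j_1+1-d)!}\,c(B_1)\cdots c(B_d),\tag9$$
summed over unordered partitions of the vertices other than $j_1$ into nonempty sets $B_1,\dots,B_d$.

The sum over trees satisfies the same relation, with the $B$'s as the branches at $j_1$. A branch $\{i_a\}$ has edge weight $i_a$. Any other branch $B$ is joined to $j_1$ by an edge of weight $\max(Q_B,0)$. If $Q_B>0$, replace $j_1$ and everything outside $B$ by one leaf of charge $-Q_B$. This changes no $Q(e)$ and gives an arbitrary admissible tree for $(Q_B,I_B\,|\,J_B)$. Induction on $\bar k$ completes the proof. $\square$

Relation (9) corresponds to the recursion for string amplitudes in [10, (2.6)], and Theorem 2 is its iteration. Graph sums of a similar kind describe strictly monotone Hurwitz numbers [12]. Theorem 2 shows that all $N(I|J)$ are nonnegative integers. Nonnegativity was conjectured from computer calculations in [11], and it also agrees with the planar diagram expansion of the two-matrix model.
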